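# The topological Cayley problem for Polish semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a separable metrizable topological monoid that contains every Polish semigroup as a closed subsemigroup. More generally, any continuum many separable metrizable semigroups embed in a single one. This is sharp: the cardinal cannot be increased, and the monoid cannot be Polish or even analytic. In particular, there is no universal Polish semigroup, inverse semigroup or semilattice. We also show that embeddability in $\mathbb N^{\mathbb N}$ and in the symmetric inverse monoid $I_{\mathbb N}$ are complete analytic properties, already for countable Polish semilattices.

## 1. Introduction

Multiplication in a topological semigroup is jointly continuous. An *embedding* is an injective semigroup homomorphism that is a homeomorphism onto its image; it need not preserve identities. We write $\mathfrak c=2^{\aleph_0}$ and work in ZFC.

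Bardyla, Elliott, Mitchell and Péresse [1] start from the question whether Cayley's theorem has an analogue for topological semigroups. The question has two parts. Does one separable metrizable semigroup contain all Polish semigroups? And which semigroups embed in the classical targets $\mathbb N^{\mathbb N}$ and $I_{\mathbb N}$?

### Previous results

For groups, both parts have good answers. Uspenskij [10] proved that one Polish group contains all separable metrizable groups. Such a group embeds in $\mathbb N^{\mathbb N}$ exactly when its open subgroups form a neighbourhood base at the identity.

For semigroups, the known theorems give up either separability or generality.

- Morris [9] embedded any set of metrizable semigroups in one metrizable semigroup, which need not be separable.
- Megrelishvili [6] proved that the monoid of continuous self-maps of the Hilbert cube is universal for separable metrizable *left compactifiable* monoids. Megrelishvili and Shlossberg [7] proved that $\mathbb N^{\mathbb N}$ is universal for the *right non-archimedean* ones. Both classes omit some locally compact Polish semigroups.
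- Submonoids of $\mathbb N^{\mathbb N}$ are characterised by the existence of a suitable ultrametric or sequence of right congruences [2, 3]. There is a similar criterion for $I_{\mathbb N}$ [3].
- The paper [1] treats compact, commutative and certain Clifford semigroups. For countable Polish Clifford semigroups it reduces the embedding problem to the case of semilattices. It also constructs countable Polish semigroups that do not embed in $\mathbb N^{\mathbb N}$, answering [3, Question 5.6].

### New results

**Theorem A.** *For every family of at most $\mathfrak c$ separable metrizable topological semigroups, there is a separable metrizable topological monoid in which each of them embeds as a closed subsemigroup. If they are all zero-dimensional, the monoid can be taken zero-dimensional.*

*In particular, one separable metrizable monoid contains every Polish semigroup.*

The last assertion follows because there are only $\mathfrak c$ Polish semigroups up to topological isomorphism. The next theorem shows that Theorem A is sharp and that Uspenskij's theorem fails for semigroups.

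**Theorem B.** *Let $T$ be a separable metrizable topological semigroup.*

1. *If $T$ is Polish, some countable Polish linearly ordered semilattice does not embed in $T$.*
2. *If $T$ is analytic, some commutative Polish semigroup has no injective homomorphism into $T$, continuous or not.*
3. *There is a family of $2^{\mathfrak c}$ separable metrizable semigroups, independent of $T$, of which at most $\mathfrak c$ have an injective homomorphism into $T$.*

Thus Question 5.6 of [3] has a negative answer for every Polish target, and $\mathfrak c$ cannot be replaced by $\mathfrak c^+$ in Theorem A.

For the second part of the question, code a countably infinite metrizable semigroup by a multiplication and a metric on $\mathbb N$. The codes form a Borel subset of $\mathbb N^{\mathbb N\times\mathbb N}\times\mathbb R^{\mathbb N\times\mathbb N}$.

**Theorem C.** *The codes of semigroups that embed in $\mathbb N^{\mathbb N}$ form a complete analytic set, under Borel reductions. Moreover, no coanalytic condition on codes agrees with embeddability on all countable Polish semilattices. The same statements hold for $I_{\mathbb N}$.*

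So the case to which [1] reduces the Clifford problem has no Borel criterion. The quantifier over sequences of congruences in [3] cannot be eliminated.

### Method

To prove Theorem A, we topologise the free product of the given semigroups $S_z$. It is easy to place the $S_z$ in one separable space with a continuous *partial* multiplication; compare Iliadis's continuously containing spaces [4]. The difficulty is that a product of elements of nearby factors must be close to the corresponding product inside one factor, compatibly with every rebracketing. Sections 2 and 3 solve this problem for finitely many continuity requirements, and Section 4 passes to the limit.

The covering argument in Lemma 1 resembles the proof that regular Lindelöf spaces are normal. Lemma 2 is in the spirit of the Feferman–Vaught theorem. The ranks in Section 5 are of the kind used by Miller [8] for clopen graphs, and Theorem B(2) follows the pattern of Lusin's separation theorem. Standard descriptive set theory is taken from [5].

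## 2. A gluing lemma

Let $R_0,\dots,R_m$ be binary relations on a space $Y$, and let $\mathcal V$ be a cover of $Y$. A *$\mathcal V$-chain* is a sequence of pairs $(y_c,y_c')\in R_c$, $0\le c\le m$, such that $y'_{c-1}$ and $y_c$ lie in a common member of $\mathcal V$ for $1\le c\le m$. It goes *from $U$ to $V$* if $y_0\in U$ and $y_m'\in V$.

For a full bracketing $t$ of the word $R_0\cdots R_m$ and sets $U,V\subseteq Y$, define $U\to_tV$ recursively.

- If $t$ is a single relation $R$, it means $(U\times V)\cap R\ne\emptyset$.
- If $t=(t_1t_2)$, it means that there is $y\in Y$ such that $U\to_{t_1}N$ and $N\to_{t_2}V$ for every open neighbourhood $N$ of $y$.

This condition is preserved when $U$ or $V$ is enlarged. Hence it suffices to test basic neighbourhoods.

**Lemma 1.** *If $Y$ is second countable, the following are equivalent.*

(a) *Every open cover admits a chain from $U$ to $V$.*

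(b) *$U\to_tV$ for some bracketing $t$.*

*Proof.* We use induction on $m$. The case $m=0$ is trivial. For (b)⇒(a), choose a member $N$ of the cover containing the witness $y$, and concatenate chains from $U$ to $N$ and from $N$ to $V$.

Assume (a). Call an open set $N$ *unavoidable* if, for some $c\in\{1,\dots,m\}$, condition (a) holds both for $R_0,\dots,R_{c-1}$ from $U$ to $N$ and for $R_c,\dots,R_m$ from $N$ to $V$. We claim that some point has only unavoidable open neighbourhoods.

Otherwise, $Y$ is covered by open sets $N_0,N_1,\dots$ that are not unavoidable. For each $n$, choose an open cover $\mathcal V_n$ witnessing this for all $c$ simultaneously. We may assume that $\mathcal V_{n+1}$ refines $\mathcal V_n$. Apply (a) to the cover
$$\{N_n\cap O:n\in\mathbb N,\ O\in\mathcal V_n\}.$$
The resulting chain uses sets $N_{n_c}\cap O_c$ with $O_c\in\mathcal V_{n_c}$, for $1\le c\le m$. Split it at an index $c$ for which $n=n_c$ is least. The two halves are $\mathcal V_n$-chains from $U$ to $N_n$ and from $N_n$ to $V$. This contradicts the choice of $\mathcal V_n$ and proves the claim.

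Let $y$ be a point given by the claim. By induction, for each open $N\ni y$ there is a bracketing $(t_1t_2)$ with $U\to_{t_1}N$ and $N\to_{t_2}V$. There are finitely many bracketings, so by monotonicity one of them works for all $N$. ∎

Suppose that $R_c$ are relations on $A$ and $R_c'$ are relations on $B$. Give $A\times B$ the product relations, under which $(x,y)$ is related to $(x',y')$ when $xR_cx'$ and $yR_c'y'$. Induction on $t$, using rectangular neighbourhoods, gives
$$U\times U'\to_tV\times V'\quad\Longleftrightarrow\quad U\to_tV\ \text{ and }\ U'\to_tV'. \tag{1}$$

For a partition $\mathcal P$, write $\sim_{\mathcal P}$ for its equivalence relation.

**Lemma 2 (gluing).** *Let $A,B$ be second countable spaces, and let $p:A\to Z$ and $q:B\to Z$ be arbitrary maps to a set, with fibres $A_z,B_z$. Suppose that each $R_c$ relates only points with the same $p$-value, and each $R_c'$ only points with the same $q$-value. Suppose that every $A_z\times B_z$ has an open cover admitting no chain for the product relations.*

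*Then there are a finite partition $\mathcal P$ of $Z$ and a countable Boolean algebra $\mathcal D$ of subsets of $Z$ with the following property. Once the sets $p^{-1}(D)$ and $q^{-1}(D)$, $D\in\mathcal D$, are added to the topologies, $A\times B$ has an open cover admitting no chain whose first point $(x,y)$ satisfies $p(x)\sim_{\mathcal P}q(y)$.*

*Proof.* Fix countable bases of $A$ and $B$ that include the whole spaces. For basic $U,V\subseteq A$ and a bracketing $t$ of a segment of $R_0\cdots R_m$, put
$$Z_t(U,V)=\{z:U\cap A_z\to_tV\cap A_z\text{ in the space }A_z\}.$$
Define $Z'_t(U,V)$ in the same way for $B$. Let $\mathcal D$ be generated by all these sets. Let $\mathcal P$ be the partition generated by the finitely many sets $Z_t(A,A)$.

We claim that, for basic $U,V$ and $D,D'\in\mathcal D$,
$$U\cap p^{-1}(D)\to_tV\cap p^{-1}(D')\ \text{ in the refined space }A\quad\Longrightarrow\quad Z_t(U,V)\cap D\cap D'\ne\emptyset. \tag{2}$$
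For a single relation, this holds because the relation preserves $p$. For $t=(t_1t_2)$, let $x$ be a witness and put $z=p(x)$. Let $N\ni x$ be basic. By induction, the set $Z_{t_1}(U,N)\cap D$ meets every member of $\mathcal D$ containing $z$. Its complement belongs to $\mathcal D$, so the set itself contains $z$. Likewise $z\in Z_{t_2}(N,V)\cap D'$. Thus $x$ witnesses that $z\in Z_t(U,V)$, proving (2). The same argument applies to $B$.

Fix $P\in\mathcal P$. Suppose that every open cover of the refined product admits a chain from $p^{-1}(P)\times q^{-1}(P)$ to $A\times B$. By Lemma 1, (1) and (2), there is a bracketing $t$ such that $P$ meets both $Z_t(A,A)$ and $Z_t'(B,B)$. By the definition of $\mathcal P$, we have $P\subseteq Z_t(A,A)$. So some $z$ belongs to both sets. By (1) and Lemma 1, every open cover of $A_z\times B_z$ admits a chain, a contradiction.

Hence each $P$ has a suitable cover. Take a common refinement of these finitely many covers. ∎

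## 3. Functions on a free product

Fix separable metrizable semigroups $S_z$, $z\in Z$, where $Z\subseteq2^{\mathbb N}$. Regard the space $S_z$ as a subspace of the Hilbert cube $Q$, and put
$$X=\{(z,s):z\in Z,\ s\in S_z\}.$$

The semigroup free product $F$ consists of the nonempty words $(z_1,s_1)\cdots(z_n,s_n)$ over $X$ with $z_i\ne z_{i+1}$. The *indices* of this word $w$ are $z_1,\dots,z_n$. Write $l(w)=z_1$ and $r(w)=z_n$. The product $uv$ is the concatenation, except that the two adjacent letters are multiplied when $r(u)=l(v)$. We identify $S_z$ with the one-letter words of index $z$.

Fix a countable base of $Q$. Call a countable Boolean algebra $\mathcal A$ of subsets of $Z$ *admissible* if it separates points and contains every set
$$\{z:(U\cap S_z)(V\cap S_z)\subseteq W\},\qquad U,V,W\text{ basic}.$$
Every countable family of subsets of $Z$ lies in an admissible algebra.

An admissible $\mathcal A$ is a base for a separable metrizable topology on $Z$. This induces such topologies on $X\subseteq Z\times Q$ and on $F\subseteq\bigsqcup_nX^n$. Denote the last space by $F_{\mathcal A}$. It induces the original topology on each $S_z$. By admissibility, multiplication is continuous on the subspace $\{(u,v):r(u)=l(v)\}$ of $F_{\mathcal A}^2$. It is also continuous on the complement of this subspace.

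Call $f:F\to[0,1]$ *tame* if it is continuous on some $F_{\mathcal A}$.

For a finite partition $\mathcal P$ of $Z$, let $F(\mathcal P)$ be the set of words in which consecutive indices are never $\sim_{\mathcal P}$-equivalent. It contains $X$, and it is clopen in $F_{\mathcal A}$ when $\mathcal P\subseteq\mathcal A$. Also,
$$uv\in F(\mathcal P)\iff u,v\in F(\mathcal P)\text{ and }\bigl(r(u)=l(v)\text{ or }r(u)\not\sim_{\mathcal P}l(v)\bigr). \tag{3}$$

A *rule* for functions $f_1,\dots,f_k$ is a tuple $\rho=(i,j,h,I,E)$. Here $i,j,h\le k$ with $h<\min(i,j)$, the set $I\subseteq[0,1]$ is a nonempty closed interval, and $E$ is a reflexive relation on $Z$. We call $h$ the *head* of the rule. The rule *holds* if, for all $u,v\in F$,
$$f_i(u)>0,\quad f_j(v)>0,\quad (r(u),l(v))\in E\quad\Longrightarrow\quad f_h(uv)\in I.$$

**Proposition 3 (extension).** *Suppose that tame functions $f_1,\dots,f_k$ satisfy finitely many given rules. Then there are a finite partition $\mathcal P$, refining any prescribed finite partition, and tame functions $f_1',\dots,f_k'$ such that:*

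- *$f_i'=f_i$ on $F(\mathcal P)$ for all $i$;*
- *the $f_i'$ satisfy each given rule with $E$ replaced by $E\cup{\sim_{\mathcal P}}$.*

*Proof.* The proof has four steps.

**Step 1: strings and terms.** Let $\Sigma=\bigsqcup_{n\ge1}F^n$. Write its elements as *strings* $w_1|\cdots|w_n$, and extend $l,r$ using the first and last entries. Each admissible algebra gives a separable metrizable space $\Sigma_{\mathcal A}$.

There are two operations on strings. The string $u|v$ is the concatenation. The string $u\cdot v$ is obtained from it by multiplying the last entry of $u$ and the first entry of $v$ in $F$. We have $(u\circ v)\circ'w=u\circ(v\circ'w)$ for all choices of $\circ,\circ'\in\{\cdot,|\}$. The operation $\cdot$ is continuous on the subspace where $r(u)=l(v)$.

Define formal *terms* by downward recursion on the subscripts of the functions.

- For a given rule $\rho=(i,j,h,I,E)$, a *$\rho$-term* is an expression $(s\circ t)$ labelled by $\rho$. Here $s$ is an $i$-term, $t$ is a $j$-term, and $\circ\in\{\cdot,|\}$.
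- An *$h$-term* is either the symbol $h$, or a $\rho$-term for a rule with head $h$ whose interval does not contain $0$.

Since $h<\min(i,j)$ in every rule, there are only finitely many terms.

A *control* is a pair $(\mathcal P,\mathcal U)$, where $\mathcal P$ is a finite partition of $Z$ and $\mathcal U$ is an open cover of some $\Sigma_{\mathcal A}$, each of whose members lies in a single $F^n$. Any finitely many controls have a common refinement.

A control assigns sets $[e]\subseteq[e]^+\subseteq\Sigma$ to each term $e$. For a symbol, put
$$[h]=[h]^+=\{w\in F:f_h(w)>0\}.$$
For a $\rho$-term $e=(s\circ t)$, let $[e]$ consist of all $u\circ v$ with $u\in[s]^+$ and $v\in[t]^+$ that satisfy the *side condition*
$$(r(u),l(v))\in E\ \text{ if $\circ$ is the dot},\qquad r(u)\sim_{\mathcal P}l(v)\ \text{ if $\circ$ is the bar}.$$
Let $[e]^+$ be the union of the members of $\mathcal U$ meeting $[e]$.

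These sets shrink when the control is refined. Each string in $[e]^+$ has exactly as many bars as $e$.

A *conflict* is a pair $(e,e')$ consisting of a $\rho$-term and a $\rho'$-term, where $\rho,\rho'$ have the same head and disjoint intervals. A control *resolves* the conflict if no member of its cover meets both $[e]$ and $[e']$. Every finer control then resolves it too.

We shall show that each conflict is resolved by some control. This is automatic if $e,e'$ have different numbers of bars. Otherwise we use induction on their common number of bars.

**Step 2: conflicts without bars.** Choose $\delta>0$ smaller than every positive left endpoint of an interval in a rule, and smaller than every distance between two disjoint such intervals. Take a control in which every $f_i$ varies by less than $\delta$ on each member of the cover contained in $F$.

Induction on terms without bars, using the given rules, shows two things. If $e$ is a $\rho$-term with $\rho=(i,j,h,I,E)$, then $f_h([e])\subseteq I$. If $e$ is an $h$-term, then $f_h>0$ on $[e]^+$. By the choice of $\delta$, every conflict without bars is resolved.

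**Step 3: adding one bar.** Suppose that $e,e'$ have $n\geq1$ bars each. Replace the leftmost bar in each by a dot, obtaining a conflict $(\bar e,\bar e')$. By induction, some control $(\mathcal P_0,\mathcal U_0)$ resolves it. Say that $\mathcal U_0$ is open in $\Sigma_{\mathcal A_0}$. A subscript $0$ will denote the sets assigned by this control.

We apply Lemma 2 with
$$A=F_{\mathcal A_0},\qquad B=\Sigma_{\mathcal A_0},\qquad p=r,\qquad q=l.$$
Splitting a string at its first bar identifies $\Sigma\setminus F$ homeomorphically with $A\times B$.

Let $e_1,\dots,e_a=e$ be the subterms containing the leftmost bar of $e$, from smallest to largest. Thus $e_1=(s|t)$, where $s$ has no bars. Put
$$R_0=\{(x,x):x\in[s]_0^+\},\qquad R_0'=\{(y,y):y\in[t]_0^+\}.$$
For $1\le c<a$ there are two possibilities. In both, the side condition is that of $e_{c+1}$ under $(\mathcal P_0,\mathcal U_0)$.

- If $e_{c+1}=(d\cdot e_c)$, where $d$ has no bars, let $R_c$ consist of the pairs $(x,u\cdot x)$ such that $u\in[d]_0^+$ and $(u,x)$ satisfies the side condition. Let $R_c'$ be equality.
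- If $e_{c+1}=(e_c\circ d)$, let $R_c$ be equality. Let $R_c'$ consist of the pairs $(y,y\circ v)$ such that $v\in[d]_0^+$ and $(y,v)$ satisfies the side condition.

Construct the corresponding relations for $e'$, and append their converses in reverse order. This gives lists $R_0,\dots,R_m$ and $R_0',\dots,R_m'$. The former preserve $r$, and the latter preserve $l$. A chain for the product relations describes a passage from the leftmost bar of $e$ up to $e$, and then from $e'$ down to the leftmost bar of $e'$.

Fix $z\in Z$. Pull $\mathcal U_0$ back to $A_z\times B_z$ along the continuous map $\mu(x,y)=x\cdot y$. We claim that this cover admits no chain.

Suppose that it does, and apply $\mu$ to the chain. Write $\bar e_c$ for the subterm of $\bar e$ corresponding to $e_c$. The first point maps into $[\bar e_1]_0$, because the relation in every rule contains $(z,z)$. A step inside a member of the cover leads from $[\bar e_c]_0$ to $[\bar e_c]_0^+$. For $c<a$, the next relation step leads into $[\bar e_{c+1}]_0$, because
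$$(u\cdot x)\cdot y=u\cdot(x\cdot y),\qquad x\cdot(y\circ v)=(x\cdot y)\circ v,$$
and $l(x\cdot y)=l(x)$, $r(x\cdot y)=r(y)$. So the first part of the chain ends in $[\bar e]_0$. Reading from the other end, the second part begins in $[\bar e']_0$. These two strings lie in one member of $\mathcal U_0$, a contradiction.

Lemma 2 now gives a finite partition, a countable algebra $\mathcal D$, and a cover of $A\times B=\Sigma\setminus F$. This cover is open for the admissible algebra generated by $\mathcal A_0\cup\mathcal D$. Add the set $F$ to the cover. Take a control $(\mathcal P,\mathcal U)$ refining this partition and cover, as well as $(\mathcal P_0,\mathcal U_0)$.

Suppose that a member of $\mathcal U$ meets both $[e]$ and $[e']$. Unwind their definitions along the subterms containing the leftmost bars, and split each string at its first bar. The sets $[d]^+$ are contained in $[d]_0^+$, and the new side conditions imply the old ones. We therefore obtain a chain for the product relations and the cover from Lemma 2. Its first point $(x,y)$ satisfies $r(x)\sim_{\mathcal P}l(y)$, by the side condition of $e_1$. This contradicts Lemma 2, and completes the induction.

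**Step 4: the new functions.** Fix a control $(\mathcal P,\mathcal U)$ that resolves all the finitely many conflicts, with $\mathcal P$ refining the prescribed partition. Choose an admissible $\mathcal A\supseteq\mathcal P$ for which $\mathcal U$ is open and every $f_i$ is continuous. Let $(\varphi_O)_{O\in\mathcal U}$ be a locally finite partition of unity on $\Sigma_{\mathcal A}$ subordinate to $\mathcal U$.

Let $G_\rho$ be the union of the sets $[e]$ over all $\rho$-terms. For $O\in\mathcal U$ and $h\le k$, consider the rules $\rho$ with head $h$ for which $O\cap G_\rho\ne\emptyset$. Their intervals intersect pairwise, since all conflicts are resolved. Let $c_h(O)$ be the largest of their left endpoints, or $0$ if there is no such rule. Then $c_h(O)$ lies in all these intervals.

Define $\sigma:F\to\Sigma$ by inserting a bar between any two consecutive letters with $\sim_{\mathcal P}$-equivalent indices. This map is continuous, and it is the identity on $F(\mathcal P)$. Moreover,
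$$\sigma(uv)=\begin{cases}\sigma(u)|\sigma(v)&\text{if }r(u)\ne l(v)\text{ and }r(u)\sim_{\mathcal P}l(v),\\ \sigma(u)\cdot\sigma(v)&\text{otherwise.}\end{cases}\tag{4}$$
Set
$$f_h'(w)=\begin{cases}f_h(w)&\text{if }w\in F(\mathcal P),\\ \sum_{O}\varphi_O(\sigma(w))\,c_h(O)&\text{otherwise.}\end{cases}$$
These functions are tame because $F(\mathcal P)$ is clopen. They satisfy
$$f_h'(w)>0\quad\Longrightarrow\quad\sigma(w)\in[e]^+\text{ for some $h$-term }e.\tag{5}$$
Indeed, for $w\in F(\mathcal P)$ take the symbol $h$. Otherwise some $O\ni\sigma(w)$ has $c_h(O)>0$. Then $O$ meets $[e]$ for a $\rho$-term $e$, where $\rho$ has head $h$ and its interval omits $0$. This $e$ is an $h$-term, and $O\subseteq[e]^+$.

Finally, let $\rho=(i,j,h,I,E)$ be a given rule. Suppose that $f_i'(u)>0$, $f_j'(v)>0$ and $(r(u),l(v))\in E\cup{\sim_{\mathcal P}}$. In the second case of (4), this pair belongs to $E$, since $E$ is reflexive.

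If $uv\in F(\mathcal P)$, then (3) and the original rule give $f_h'(uv)\in I$. Otherwise, (4) and (5) give $\sigma(uv)\in G_\rho$. Hence $c_h(O)\in I$ for every $O\ni\sigma(uv)$, and $f_h'(uv)\in I$ by convexity. ∎

## 4. Proof of Theorem A

Index the given semigroups by a set $Z\subseteq2^{\mathbb N}$, and keep the notation of Section 3.

**The construction.** At stage $k$ we have a finite list of tame functions, finitely many rules that they satisfy, and a finite partition $\mathcal P_k$. We arrange that:

- $\mathcal P_{k+1}$ refines $\mathcal P_k$ and separates points that differ in coordinate $k$;
- the functions present at stage $k$ never change again on $F(\mathcal P_k)$;
- rules are never discarded, and their relations only increase.

Start with no functions or rules, and with $\mathcal P_0=\{Z\}$.

At stage $k$, choose an admissible $\mathcal A\supseteq\mathcal P_k$ making the current functions continuous. Put
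$$E_k=\{(z,z'):z=z'\text{ or }z\not\sim_{\mathcal P_k}z'\},\qquad D_k=\{(u,v):uv\in F(\mathcal P_k)\}.$$
By (3), the conditions $r(u)=l(v)$ and $r(u)\ne l(v)$ divide $D_k$ into two relatively clopen sets. So multiplication is continuous on $D_k$.

For each current $f_h$ and each $n\ge1$, we can therefore cover $D_k$ by countably many open rectangles $V\times V'\subseteq F(\mathcal P_k)^2$, each with a closed interval $I$ of length at most $1/n$, such that
$$f_h(uv)\in I\quad\text{for all }(u,v)\in(V\times V')\cap D_k.$$
Record each tuple $(V,V',h,I,k)$ as a *task*.

To *perform* this task at a stage $m\ge k$, append to the list two tame functions $f_i,f_j$ that are positive exactly on $V,V'$, respectively, and add the rule $(i,j,h,I,E_k)$. This rule holds by (3), since $f_h$ has not changed on $F(\mathcal P_k)$.

To pass from stage $m$ to stage $m+1$, do the following.

1. Perform one pending task, if there is one.
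2. Append the function equal to the $m$th Hilbert cube coordinate on one-letter words, and to $0$ on longer words.
3. Apply Proposition 3 to obtain $\mathcal P_{m+1}$, the updated functions and the enlarged rules.

Each stage creates countably many tasks, so they can be scheduled in such a way that all are eventually performed.

The sets $F(\mathcal P_k)$ increase and have union $F$. Thus each function $f_i$ stabilises pointwise to a function $g_i$. The $g_i$ satisfy every rule that ever appears, since an instance of a rule involves only three words.

**The topology.** For $P\in\bigcup_k\mathcal P_k$, let $F_P$ be the set of words all of whose indices lie in $P$. Let $\Phi:F\to[0,1]^{\mathbb N}$ have as its coordinates all the $g_i$, together with the indicator functions of all the sets $l^{-1}(P)$, $r^{-1}(P)$ and $F_P$. Give $F$ the topology $\tau$ induced by $\Phi$.

We check that multiplication is $\tau$-continuous. The indicator coordinates of $uv$ depend continuously on $(u,v)$, because $l(uv)=l(u)$, $r(uv)=r(v)$, and $uv\in F_P$ exactly when $u,v\in F_P$.

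Now fix $u,v,h,n$. For sufficiently large $k$, the function $f_h$ is present at stage $k$ and $(u,v)\in D_k$. Choose a task $(V,V',h,I,k)$ with $(u,v)\in V\times V'$ and $I$ of length at most $1/n$. Suppose that it is performed at stage $m$, introducing $f_i,f_j$. Since $u,v\in F(\mathcal P_k)$, we have $g_i(u)>0$ and $g_j(v)>0$.

Let $P,P'\in\mathcal P_{m+1}$ contain $r(u),l(v)$, respectively. Then $P\times P'\subseteq E_k\cup{\sim_{\mathcal P_{m+1}}}$. The enlarged rule therefore gives $g_h(u'v')\in I$ for all $(u',v')$ in
$$\bigl(\{g_i>0\}\cap r^{-1}(P)\bigr)\times\bigl(\{g_j>0\}\cap l^{-1}(P')\bigr).$$
This is a $\tau$-neighbourhood of $(u,v)$, so continuity follows.

Two words have the same image under $\Phi$ exactly when they have the same $\tau$-neighbourhoods. By continuity of multiplication, this equivalence relation is a congruence. The map $\Phi$ is continuous and open onto its image. Hence $\Phi(F)$ is a separable metrizable topological semigroup.

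Values on $S_z$ never change during the construction. So the coordinates of $\Phi$ are continuous on $S_z$ and include its Hilbert cube coordinates. Thus $\Phi|_{S_z}$ is an embedding. Its image is closed, because $S_z=\bigcap_{P\ni z}F_P$ is $\tau$-closed. Adjoining an isolated identity to $\Phi(F)$ gives the required monoid.

If all $S_z$ are zero-dimensional, use $\{0,1\}^{\mathbb N}$ in place of $Q$. All the spaces $F_{\mathcal A}$ and $\Sigma_{\mathcal A}$ are then zero-dimensional. We may take the rectangles clopen, the intervals equal to $\{0\}$ or $\{1\}$, and all functions and partitions of unity $\{0,1\}$-valued. Then $\Phi(F)\subseteq\{0,1\}^{\mathbb N}$. ∎

## 5. Proof of Theorem B

### Polish targets

Fix a complete metric and a countable base on $T$. Consider the closed sets
$$C=\{(a,b):ab=a\},\qquad D=\{(a,b):ab=b\}.$$
A *box* is a triple $(U,V,n)$, where $U,V$ are basic open sets with disjoint closures and diameters at most $2^{-n}$, and $U\times V$ meets both $C$ and $D$. Put $(U',V',n')\prec(U,V,n)$ if $U'\subseteq U$, $V'\subseteq V$ and $n'>n$.

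An infinite descending sequence of boxes would converge to a point $(a,b)\in C\cap D$ with $a\ne b$, which is impossible. There are countably many boxes, so their $\prec$-ranks are all smaller than some countable ordinal $\alpha$.

Let $L=[0,\omega^{2\alpha+4}]$, using ordinal arithmetic, with the operation $\min$. The *height* of a point is its Cantor–Bendixson rank in the order topology. The point $\omega^\gamma$ has height $\gamma$. Every neighbourhood of a point contains smaller points of every smaller height.

Let $L_0,L_1$ be the sets of points of even and odd height. Retopologise $L$ as the topological sum of these two subspaces. Each is $G_\delta$ in a countable compact metrizable space, so $L$ is Polish. The operation $\min$ is continuous in any topology finer than the order topology: off the diagonal it is locally a projection, and it maps $N\times N$ into $N$ for every set $N$.

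Suppose that $\phi:L\to T$ is an embedding. Call an order-open set $J$ *$\beta$-rich* if it contains a point of height $2\beta+2$. It is then $\gamma$-rich for all $\gamma\le\beta$. Say that $(U,V)$ *captures* $J$ if $\phi(J\cap L_0)\subseteq U$ and $\phi(J\cap L_1)\subseteq V$. A rich set contains points $x<y<x'$ with $x,x'\in L_0$ and $y\in L_1$. So if $(U,V)$ captures a rich set, then $U\times V$ meets both $C$ and $D$.

*Claim.* If a pair of open sets $(U,V)$ captures a $(\beta+1)$-rich set $J$, then for every $n$ there is a box $(U',V',n)$, with $U'\subseteq U$ and $V'\subseteq V$, that captures a $\beta$-rich set.

Choose $x\in J$ of height $2\beta+4$. Since $\phi$ is an embedding and $L_0$ is open, $\phi(x)$ has a basic neighbourhood $U'\subseteq U$ of diameter at most $2^{-n}$ whose closure misses $\phi(L_1)$. Choose an order-open $J'$ with $x\in J'\subseteq J$ and $\phi(J'\cap L_0)\subseteq U'$.

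Next choose $y\in J'$ of height $2\beta+3$. Take a basic neighbourhood $V'\subseteq V$ of $\phi(y)$, of diameter at most $2^{-n}$, whose closure misses $\overline{U'}$. Then $(U',V')$ captures a sufficiently small order-neighbourhood of $y$, which is $\beta$-rich. This proves the claim.

By the claim and induction on $\beta$, a box capturing a $\beta$-rich set has rank at least $\beta$. Applying the claim to $(T,T)$ and $J=L$ gives a box of rank at least $\alpha$. This contradiction proves (1).

### Algebraic embeddings

For $B\subseteq\mathbb R$, let $N_B=\mathbb R\sqcup\{a,o\}$. Define
$$xy=yx=a\quad\text{if }x\in B,\ y\in\mathbb R\setminus B\text{ and }x<y,$$
and let all other products be $o$. Every triple product is $o$, so $N_B$ is a commutative semigroup.

Topologise $N_B$ as the sum of $B$, $\mathbb R\setminus B$ and two isolated points. Multiplication is locally constant, so it remains continuous in every finer topology. If $B$ is Borel, some finer topology is Polish [5, Theorem 13.1].

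We use the following observation twice.

(†) If $H\subseteq B$, $K\subseteq\mathbb R\setminus B$, and multiplication is constant on $H\times K$, then one of $H,K$ lies entirely to the left of the other.

**Proof of (2).** Let $\pi:\mathbb N^{\mathbb N}\to T$ be a continuous surjection. For a finite sequence $s$, let $T_s$ be the image of the set of its infinite extensions. For basic open sets $G,G'\subseteq T$ with disjoint closures, consider the tree of pairs $(s,t)$ of equal length such that $T_sT_t$ meets both $G$ and $G'$. By continuity, this tree is well founded. There are countably many such trees. Choose a countable ordinal $\alpha$ larger than the ranks of all their nodes.

Let $\Gamma_0$ be the class of intervals of $\mathbb R$, including $\emptyset$. For $\beta>0$, let $\Gamma_\beta$ consist of the sets $\bigcup_i\bigcap_jH_{ij}$ with $H_{ij}\in\bigcup_{\gamma<\beta}\Gamma_\gamma$. The class $\Gamma_\alpha$ lies in a fixed level of the Borel hierarchy. So some Borel set $B$ is not in $\Gamma_\alpha$ [5, Theorem 22.4].

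Suppose that $\phi:N_B\to T$ is an injective homomorphism. Choose $G\ni\phi(a)$ and $G'\ni\phi(o)$ as above, and put
$$B_s=B\cap\phi^{-1}(T_s),\qquad C_t=(\mathbb R\setminus B)\cap\phi^{-1}(T_t).$$
Say that a set *separates* $(s,t)$ if it contains $B_s$ and misses $C_t$.

If $(s,t)$ is outside the tree for $G,G'$, then an interval separates it, by (†). If $H_{ij}$ separates $(s^\frown i,t^\frown j)$ for all $i,j$, then $\bigcup_i\bigcap_jH_{ij}$ separates $(s,t)$. By induction, a node of rank $\beta$ is separated by a set in $\Gamma_{\beta+1}$. Applied to $(\emptyset,\emptyset)$, this gives $B\in\Gamma_\alpha$, a contradiction.

**Proof of (3).** We use the family $(N_B)_{B\subseteq\mathbb R}$. Fix a countable base of $T$. To an injective homomorphism $\phi:N_B\to T$, attach the following data: the points $\phi(a),\phi(o)$ and, for each basic $U$, the infima and suprema of
$$B\cap\phi^{-1}(U)\quad\text{and}\quad(\mathbb R\setminus B)\cap\phi^{-1}(U).$$
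There are at most $\mathfrak c$ possible data.

Suppose that $(B,\phi)$ and $(B',\phi')$ have the same data, and let $x\in B\setminus B'$. Choose basic sets $U\ni\phi(x)$ and $V\ni\phi'(x)$ such that $UV$ omits one of $\phi(a),\phi(o)$. Then (†) applies to
$$H=B\cap\phi^{-1}(U),\qquad K=(\mathbb R\setminus B)\cap\phi^{-1}(V).$$
We have $x\in H$. Equality of the data gives $\inf K\le x\le\sup K$. Hence $x=\sup H$ or $x=\inf H$.

By symmetry, $B\triangle B'$ is contained in the countable set of numbers occurring in the data. Each choice of data therefore arises from at most $\mathfrak c$ sets $B$. This proves (3). ∎

## 6. Proof of Theorem C

Both embeddability conditions are analytic. An embedding is a sequence of points of a Polish space satisfying a Borel condition relative to the code.

The semilattice of idempotents of $I_{\mathbb N}$ is topologically isomorphic to $(2^{\mathbb N},\min)$, and it embeds in $\mathbb N^{\mathbb N}$ [1, Section 3]. The ill-founded trees on $\mathbb N$ form a complete analytic set [5, Theorem 27.1]. It therefore suffices to assign to each tree $\mathsf T$, in a Borel way, a countable Polish semilattice $L$ such that:

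- if $\mathsf T$ has an infinite branch, then $L$ embeds in $2^{\mathbb N}$;
- otherwise, $L$ does not embed in $\mathbb N^{\mathbb N}$.

By adding all strictly decreasing sequences to $\mathsf T$, we may assume that it has nodes of every length.

**The semilattice.** Let $H=\bigsqcup_{k\ge1}(\mathbb N\cup\{\infty\})^k$, where $\mathbb N\cup\{\infty\}$ is a convergent sequence. Define $s\wedge s'$ by padding the shorter sequence with $\infty$ and taking coordinatewise minima. Let $e_k$ be the constant sequence $\infty$ of length $k$.

Call $s\in H$ *good* if $t\le s$ coordinatewise for some $t\in\mathsf T$ of the same length, and *bad* otherwise. Each $e_k$ is good, and the bad sequences form an ideal of $H$. The set $G$ of good sequences is clopen, because every subset of $\mathbb N^k$ has finitely many minimal elements (Dickson's lemma).

Make $\mathbb N\times H$ a topological semilattice by the commutative operation
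$$(j,s)(j,s')=(j,s\wedge s'),\qquad (j,s)(j',s')=(j',e_{|s|}\wedge s')\quad\text{for }j<j'.$$
Define a continuous retraction $\theta$ onto $\mathbb N\times G$ by $\theta(j,s)=(j+1,e_{|s|})$ for bad $s$.

We have $\theta(xy)=\theta(\theta(x)y)$. To check this, let $x=(j,s)$ with $s$ bad, and let $y=(j',s')$. If $j'\le j$, both sides equal $(j+1,e_{\max(|s|,|s'|)})$. If $j'>j$, then already $xy=\theta(x)y$. Hence $(x,y)\mapsto\theta(xy)$ makes $\mathbb N\times G$ a topological semilattice, and $\theta$ is a homomorphism onto it.

Obtain $L$ by adjoining a zero $o$ to $\mathbb N\times G$, with basic neighbourhoods
$$U_j=\{o\}\cup\{(j',s):j'\ge j,\ s\in G\}.$$
These sets are ideals, so multiplication remains continuous.

Fix a compatible complete ultrametric $d\le1$ on $H$. Put $(j,s)$ at distance $2^{-j}d(s,s')$ from $(j,s')$, and at distance $2^{-j}$ from every point of $U_{j+1}$. This is a compatible complete metric on $L$, so $L$ is Polish. Enumerating $L$ inside the fixed countable set $(\mathbb N\times H)\cup\{o\}$ gives a code that is a Borel function of $\mathsf T$.

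**Suppose that $\mathsf T$ has a branch $b$.** Let $g$ be either $b$ or a good sequence with finite entries. For $j\in\mathbb N$, let $K_{j,g}$ consist of the $(j',s)\in\mathbb N\times H$ such that $|s|\le|g|$ and
$$j'<j,\qquad\text{or}\qquad j'=j\text{ and }s\ge g{\restriction}|s|.$$
A product in $\mathbb N\times H$ belongs to $K_{j,g}$ exactly when both factors do. Also, $x\in K_{j,g}$ exactly when $\theta(x)\in K_{j,g}$, because all nonempty finite initial segments of $g$ are good. The set $K_{j,g}\cap L$ is clopen in $L$. So its indicator is a continuous homomorphism $L\to\{0,1\}$.

These countably many homomorphisms separate points. Indeed, suppose that $(j,s)$ and $(j',s')$ lie in the same sets. Testing $K_{j,g}$ for all good finite-valued $g\le s$ of length $|s|$, and symmetrically, gives $j=j'$, $|s|=|s'|$ and $s=s'$. The point $o$ is the only point in none of the sets.

They also generate the topology. At $o$, this follows from $L\setminus K_{j,b}\subseteq U_j$. Every other point lies in a set $K_{j,g}\cap L$ with $g$ finite. This set is compact, so a separating family of continuous maps generates its topology. Thus $L$ embeds in $2^{\mathbb N}$.

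**Suppose that $\mathsf T$ is well founded**, and that $L$ embeds in $\mathbb N^{\mathbb N}$. Agreement on a finite subset of $\mathbb N$ is a one-sided congruence with open classes, and these classes form a base. Since $L$ is commutative, we obtain a congruence $\equiv$ on $L$ with open classes and a number $J$ such that
$$U_J\subseteq[o]_\equiv\subseteq U_1.$$

For each $i$, choose $f(i)$ so large that the sequence $a_i=(\infty,\dots,\infty,f(i))$ of length $i+1$ is good and
$$(j,a_i)\equiv(j,e_{i+1})\quad\text{for all }j<J.$$
By König's lemma, $f{\restriction}k$ is bad for some $k\ge1$. Since $a_0\wedge\dots\wedge a_{k-1}=f{\restriction}k$, multiplying the displayed relations over $i<k$ gives
$$(j+1,e_k)\equiv(j,e_k)\quad\text{for all }j<J.$$
Therefore $(0,e_k)\equiv(J,e_k)\equiv o$. But $(0,e_k)\notin U_1$, a contradiction. ∎

## 7. A remaining question

Countable products of Polish semigroups are Polish. By Theorem B, no countable family of Polish semigroups can therefore contain copies of all the others. We do not know whether ZFC proves that $\aleph_1$ Polish semigroups suffice. The corresponding statement for clopen graphs on the Baire space is true [8].
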